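\documentclass[conference,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\xar}[2]{\xrightarrow{#1}_{#2}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\ex}{\vartriangleright}
\newcommand{\ug}{\mathrel{\tilde\triangleright}}
\newcommand{\bis}[1]{\approx^{\vartriangle}_{#1}}
\newcommand{\cng}[1]{=^{\vartriangle}_{#1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\In}{\mathrm{In}}

\begin{document}

\title{Complete Axiomatisations for Divergence-Preserving Branching, $\eta$, Delay
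and Weak Congruence of Finite-State Behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give sound and complete inference systems for the divergence-preserving versions of
branching, $\eta$, delay and weak congruence on finite-state expressions. The branching case was
axiomatised by Liu and Yu in 2021, who left the other three open. We prove more, also in the
branching case: each of the four is the least congruence that contains strong bisimilarity and at most
three equations, none of which has a side condition. For weak congruence these are Milner's three
$\tau$-laws. For branching congruence they are the branching axiom and a law that contracts a silent
cycle of length two. We also show that the branching and $\eta$ cases need a law involving
recursion, and that none of the four congruences has a finite purely equational axiomatisation.
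\end{abstract}

\section{Introduction}

Bisimulation can abstract from silent moves in several ways. Four standard choices are branching,
$\eta$, delay and weak bisimulation \cite{GW96}. Each of them ignores divergence, and each has a
divergence-preserving refinement, in which equivalent states must agree on whether they can
run silently for ever without leaving their equivalence class \cite{GW96,LYZ17}.

The axiomatisation of such relations on finite-state expressions goes back to Milner, who treated
strong bisimilarity \cite{Mil84} and weak congruence \cite{Mil89}. Van Glabbeek
\cite{Gla93} treated branching congruence, and Liu and Yu \cite{LY20} gave a uniform completeness proof
for all four divergence-blind congruences. Walker \cite{Wal90} and Lohrey, D'Argenio and Hermanns
\cite{LDH05} axiomatised variants of weak congruence that detect divergence, but not the class in
which it takes place. For strong bisimilarity the purely equational theory is well understood too:
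it has an infinite axiomatisation based on iteration theories \cite{BET93,BE93,Esi99} and, as Sewell
showed \cite{Sew97}, no finite one.

The work closest to ours is that of Liu and Yu \cite{LY21}, who answered a question of van Glabbeek by axiomatising
divergence-preserving branching congruence. Their system has five axioms R4--R8 for unguarded
silent recursion. Two of these carry a side condition that refers to silent paths of arbitrary
length, and the completeness proof applies the unique fixed point rule to equations that were derived
with the $\tau$-laws. They left the $\eta$, delay and weak cases for future work, and we know of no
later treatment of them.

In this paper we axiomatise all four congruences, and in a stronger form. Our main result
(Theorem~\ref{main}) implies that each of them is the least congruence containing strong
bisimilarity and the following laws, which are listed in Section~\ref{sec-sys}:
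\[
\text{branching: B, L};\qquad \eta\text{: B, L, T3};\qquad
\text{delay: T1, T2};\qquad \text{weak: T1, T2, T3}.
\]
Here B is the branching axiom, T1--T3 are Milner's $\tau$-laws, and L is the equation
\[
\mu X.\tau.(E+\tau.(F+X))=\mu X.\tau.(E+F+X).
\]
Thus no side condition is needed for silent cycles, and the unique fixed point rule is needed
only to prove instances of strong bisimilarity. One further equation gives the same result for the four
divergence-blind congruences. The role of strong bisimilarity cannot be taken over by finitely many
equations (Theorem~\ref{nofinite}).

Two arguments carry the proof. The first derives the contraction of silent cycles of every length
from the case of length two, by solving one system of equations on a torus in two ways.
The second rewrites equivalent states to a common shape, after which strong bisimilarity can identify
them. For the rest we rely on known methods: Milner's equation systems and saturation
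\cite{Mil89,GW96}, the Conway identities \cite{BE93}, the loop operator \cite{LDH05}, quotients of
equation systems \cite{GF20,LY20}, and the plan of the standardisation in \cite{LY21}.

Section~\ref{sec-sem} defines the four relations and shows that they are congruences.
Section~\ref{sec-sys} presents the inference systems and proves them sound. Section~\ref{sec-cyc}
contracts silent cycles and transforms expressions into guarded ones. Section~\ref{sec-quo} deals with
quotients, and Section~\ref{sec-com} proves completeness. Section~\ref{sec-lim} contains the two negative
results, and Section~\ref{sec-con} concludes.

\section{Expressions and the Four Divergence-Preserving Congruences}\label{sec-sem}

Fix infinite sets of variables and of visible actions. The letter $a$ stands for a visible action or
the silent action $\tau$. Expressions are given by
\[
E::=\nil\mid X\mid a.E\mid E+E\mid \mu X.E .
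\]
We identify expressions that differ only in the names of bound variables, write $\equiv$ for identity,
and write $E\{F/X\}$ for capture-avoiding substitution. The relations $E\ar{a}E'$ and $E\ex X$
(read: $E$ \emph{exposes} $X$) are the least ones such that $a.E\ar{a}E$ and $X\ex X$, a sum inherits
the transitions and exposed variables of its summands, and $\mu X.E$ inherits those of
$E\{\mu X.E/X\}$. We write $\To$ and $\To^+$ for a possibly empty and a nonempty sequence of
$\tau$-transitions, and $\ug$ for $\To\ex$. A variable is \emph{guarded} in $E$ if all its free
occurrences lie under visible prefixes. Strong bisimilarity, which also compares exposed variables, is
written $\sim$.

The following facts are standard \cite{Mil84,Gla93,LY21}, and will often be used without mention.

\begin{lemma}\label{sos}
\begin{enumerate}
\item The transitions of $H\{E/X\}$ are those to $H'\{E/X\}$ with $H\ar{a}H'$ and, if $H\ex X$,
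those of $E$. It exposes the variables other than $X$ that $H$ exposes and, if $H\ex X$, those that
$E$ exposes.
\item The transitions of $\mu X.E$ are those to $E'\{\mu X.E/X\}$ with $E\ar{a}E'$. It exposes the
variables other than $X$ that $E$ exposes.
\item $X$ is guarded in $E$ if and only if $E\ug X$ fails.
\item An expression reaches finitely many expressions, by finitely many transitions.
\end{enumerate}
\end{lemma}

The next definitions make sense in any transition system with a relation $\ex$. Throughout, $x$ ranges
over $\{b,\eta,d,w\}$. Put
\[
\xar{a}{b}\;=\;\ar{a},\qquad \xar{a}{\eta}\;=\;\ar{a}\To,\qquad
\xar{a}{d}\;=\;\To\ar{a},\qquad \xar{a}{w}\;=\;\To\ar{a}\To .
\]
Let $\ex_x$ be $\ex$ for $x=b,\eta$ and $\ug$ for $x=d,w$. We write $s\xar{(a)}{x}t$ if
$s\xar{a}{x}t$, or if $a=\tau$ and $s$ is $t$.

\begin{definition}\label{defsim}
A relation $R$ is an \emph{$x$-simulation} if, whenever $s\,R\,t$:
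\begin{itemize}
\item[(a)] $s\ar{a}s'$ implies $t\To t_1\xar{(a)}{x}t'$ for some $t_1,t'$ with $s\,R\,t_1$ and $s'\,R\,t'$;
\item[(b)] $s\ex W$ implies $t\To t_1\ex_x W$ for some $t_1$ with $s\,R\,t_1$;
\item[(c)] for each infinite $\tau$-run $s_0s_1\ldots$ from $s$ there are $k$ and $t'$ with
$t\To^+t'$ and $s_k\,R\,t'$.
\end{itemize}
The union of all symmetric $x$-simulations is written $\bis{x}$.
\end{definition}

For $x=b$ this is the definition in \cite{LY21}. Without (c) one obtains the usual divergence-blind
bisimilarities. We say that $R$ \emph{preserves silent paths} if $s\,R\,t$ and $s\To s'$ imply
$t\To t'$ for some $t'$ with $s'\,R\,t'$.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item Let $R$ satisfy (a) and (b), and let $s\,R\,t$. Then $R$ preserves silent paths. If
$s\To s_1\xar{(a)}{x}s'$, then $t\To t_1\xar{(a)}{x}t'$ with $s_1\,R\,t_1$ and $s'\,R\,t'$. If
$s\To s_1\ex_xW$, then $t\To t_1\ex_xW$ with $s_1\,R\,t_1$.
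\item If $R$ and $R'$ preserve silent paths and satisfy (c), then so does their composition.
\end{enumerate}
\end{lemma}
\pf For 1), answer the steps one after another. The answers concatenate to a path of the required
shape, because $\xar{(a)}{x}$ and $\ex_x$ absorb $\To$ on the left when $x=d,w$, and $\xar{(a)}{x}$
absorbs it on the right when $x=\eta,w$.

For 2), only (c) needs an argument. Let $s\,R\,t\,R'\,u$ and let $s_0s_1\ldots$ be an infinite
$\tau$-run from $s$. Repeated use of (c) gives an infinite $\tau$-run from $t$ on which infinitely many
states are $R$-related to states $s_k$. By (c) for $R'$ there is $r$ on this run with $u\To^+u'$ and
$r\,R'\,u'$. Choose a later state $r'$ of the run with $s_k\,R\,r'$ for some $k$. Then $u'\To u''$ with
$r'\,R'\,u''$, as required.\eop

\begin{proposition}\label{equiv}
\begin{enumerate}
\item $\bis{x}$ is an equivalence and an $x$-simulation.
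\item (Stuttering) If $s\To r\To t$ and $s\bis{x}t$, then $r\bis{x}s$.
\item $\bis{x}$ is the coarsest equivalence that satisfies (a) and (b) and under which equivalent states
agree on having an infinite $\tau$-run inside their class.
\end{enumerate}
\end{proposition}
\pf The identity is an $x$-simulation, and $x$-simulations are closed under unions and, by
Lemma~\ref{transfer}, under composition. This gives 1).

For 2), relate $p$ and $q$ if $p\To p'\bis{x}q$ and $q\To q'\bis{x}p$ for some $p',q'$. This relation is
symmetric and contains $\bis{x}$ and $(r,s)$. It is an $x$-simulation, since $q$ can answer $p$ by moving
to $q'$ first.

For 3), let $s\bis{x}t$ and let $s$ diverge inside its class. By (c) and 2), $t\To^+t'$ inside the class, and
this can be repeated from $t'$. Conversely, an equivalence with the stated properties satisfies (c). If the
run from $s$ stays in the class, then $t$ has a $\tau$-step inside the class. If some $s_k$ is outside the
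class, then the silent path from $t$ that answers $s\To s_k$ is nonempty.\eop

\begin{definition}
We write $s\cng{x}t$ if $s\ar{a}s'$ implies $t\xar{a}{x}t'$ for some $t'\bis{x}s'$, if $s\ex W$ implies
$t\ex_xW$, and if the same holds with $s$ and $t$ exchanged.
\end{definition}

The union of $\cng{x}$ and $\bis{x}$ is an $x$-simulation, so ${\cng{x}}\subseteq{\bis{x}}$. It is also
immediate that ${\sim}\subseteq{\cng{b}}\subseteq{\cng{x}}\subseteq{\cng{w}}$.

\begin{lemma}\label{root}
Let $s\cng{x}t$. If $s\xar{a}{x}s'$, then $t\xar{a}{x}t'$ for some $t'\bis{x}s'$. If $s\ex_xW$, then
$t\ex_xW$. Consequently $\cng{x}$ is an equivalence.
\end{lemma}
\pf Answer the first step by the definition of $\cng{x}$, which gives a nonempty path, and the remainder
by Lemma~\ref{transfer}.\eop

For $x=b$ the next theorem is due to van Glabbeek, Luttik and Spaninks \cite{GLS20}; see also \cite{JL24}.

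\begin{theorem}\label{congruence}
$\cng{x}$ is the coarsest congruence on expressions that is contained in $\bis{x}$.
\end{theorem}
\pf Compatibility with prefixing and sum is immediate. Let $E\cng{x}F$, $M\equiv\mu X.E$ and
$N\equiv\mu X.F$, and abbreviate $G\{M/X\}$ to $G[M]$. We show that
$R=\{(G[M],H[N])\mid G\bis{x}H\}$ is an $x$-simulation.

A transition of $G[M]$ is of one of two kinds. One of the first kind comes from a transition of $G$, and the
answer of $H$ carries over to $H[N]$. One of the second kind is $G[M]\ar{a}E'[M]$ with $G\ex X$ and
$E\ar{a}E'$. Then $H\To H_1\ex_xX$ with $G\bis{x}H_1$, and $F\xar{a}{x}F'$ with $E'\bis{x}F'$. Hence
$H[N]\To H_1[N]\xar{a}{x}F'[N]$, which is a nonempty answer. This proves (a), and the same two cases prove (b).

Consider an infinite $\tau$-run from $G[M]$. If all its steps are of the first kind, it comes from a run of
$G$, and (c) for $G\bis{x}H$ applies. Otherwise answer it up to and including the first step of the second
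kind. That answer is nonempty, so (c) holds.

By symmetry $R^{-1}$ is an $x$-simulation too, so $R\subseteq{\bis{x}}$. Now a transition $M\ar{a}E'[M]$ is
answered by $N\xar{a}{x}F'[N]$ with $E'\bis{x}F'$, and $M\ex W$ implies $N\ex_xW$. With the symmetric
statements this gives $M\cng{x}N$.

Finally, let $E+c.\nil\bis{x}F+c.\nil$, where the visible action $c$ does not occur in $E$ or $F$. After one
step neither side can ever perform $c$. So in an answer to a move of $E$ the state $t_1$ is $F+c.\nil$
itself, and a transition is never answered by the empty path. By this and the symmetric statement, $E\cng{x}F$.\eop

\section{The Inference Systems and Their Soundness}\label{sec-sys}

This section introduces the systems, proves them sound, and recalls what we need about systems of
equations. All systems include equational reasoning, with replacement in every context, and the following
\emph{core}:
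\[
\begin{array}{ll@{\qquad\qquad}ll}
\mathrm{S1}&E+F=F+E & \mathrm{C1}&\mu X.(E\{F/X\})=E\{\mu X.(F\{E/X\})/X\}\\
\mathrm{S2}&E+(F+G)=(E+F)+G & \mathrm{C2}&\mu X.\mu Y.E=\mu X.(E\{X/Y\})\\
\mathrm{S3}&E+E=E & \mathrm{R2}&\text{if $F=E\{F/X\}$ and $X$ is guarded in $E$, then $F=\mu X.E$}\\
\mathrm{S4}&E+\nil=E & \mathrm{R3}&\mu X.(X+E)=\mu X.E
\end{array}
\]
C1 and C2 are the Conway identities. Taking $F\equiv X$ in C1 gives the unfolding law R1,
$\mu X.E=E\{\mu X.E/X\}$. The \emph{$\tau$-laws} are
\[
\begin{array}{ll@{\qquad\qquad}ll}
\mathrm{B}&a.(\tau.(E+F)+F)=a.(E+F) & \mathrm{T1}&a.\tau.E=a.E\\
\mathrm{L}&\mu X.\tau.(E+\tau.(F+X))=\mu X.\tau.(E+F+X) & \mathrm{T2}&\tau.E=\tau.E+E\\
&&\mathrm{T3}&a.(E+\tau.F)=a.(E+\tau.F)+a.F
\end{array}
\]
and we put
\[
\Lambda_b=\{\mathrm{B,L}\},\qquad \Lambda_\eta=\{\mathrm{B,L,T3}\},\qquad
\Lambda_d=\{\mathrm{T1,T2}\},\qquad \Lambda_w=\{\mathrm{T1,T2,T3}\}.
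\]
In terms of the system of \cite{LY21}, C1 generalises R1 and R6, C2 generalises R8, and L is a special case
of R4. The general form of R4 is dropped, and so are R5 and R7.

\begin{definition}
We write $\vdash_0$ for derivability in the core, and $\vdash_x$ for derivability in the core together with
$\Lambda_x$. We write $\Vdash_xE=F$ if the equation has a $\vdash_x$-derivation in which the premise of
every application of R2 is derived in the core.
\end{definition}

By induction on derivations, all these relations are closed under substitution. The core is sound for
$\sim$ \cite{Mil84,BET93}. We say that $K$ \emph{absorbs} $V$ if $K=K+V$ is derivable.

\begin{lemma}\label{hnf}
$\vdash_0E=\sum\{a.E'\mid E\ar{a}E'\}+\sum\{W\mid E\ex W\}$.
\end{lemma}
\pf By structural induction. For $\mu X.E$, bring $E$ into this form, delete $X$ by R3, and unfold by R1.\eop

\begin{theorem}\label{sound}
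If $\vdash_xE=F$, then $E\cng{x}F$.
\end{theorem}
\pf By Theorem~\ref{congruence} it suffices to check the axioms and R2. The core axioms hold for $\sim$.
The laws B, T1 and L hold for $\cng{b}$ by the soundness theorem of \cite{LY21}, L being an instance of
the axiom R4 there (our D2 below). It is immediate from the definitions that T2 holds for $\cng{d}$ and T3
for $\cng{\eta}$.

For R2 we adapt the up-to argument of \cite{LY21}. Let $X$ be guarded in $E$, let $F\cng{x}E\{F/X\}$, and
put $M\equiv\mu X.E$. Let $R$ be the symmetric closure of
\[
\{(H\{F/X\},H\{M/X\})\mid X\text{ is guarded in }H\},
\]
and let $R'$ be the composition $\bis{x}R\bis{x}$. For arbitrary $H$ the variable $X$ is guarded in
$H\{E/X\}$, so $H\{F/X\}\,R'\,H\{M/X\}$ by congruence. Therefore expressions related by $R$ expose the same
variables, match $\tau$-transitions one for one within $R$, and match visible transitions one for one
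within $R'$. In particular $R$ preserves silent paths and satisfies (c), and by Lemma~\ref{transfer} so does $R'$.

If $g\,R\,h$ and $g\To g_1\xar{(a)}{x}g'$, then $h\To h_1\xar{(a)}{x}h'$ with $g_1\,R\,h_1$ and $g'\,R'\,h'$.
Indeed, the steps up to and including the visible one, if there is one, are matched one for one, and
$R'$ preserves the silent path that remains. Paths $g\To g_1\ex_xW$ are matched in the same way. Composing with
Lemma~\ref{transfer} for $\bis{x}$ on both sides, we see that $R'$ is a symmetric $x$-simulation.
So $R'\subseteq{\bis{x}}$, and hence $F\cng{x}E\{F/X\}\cng{x}E\{M/X\}\sim M$.\eop

We now turn to systems of equations $X=f(X)$, where $X=(X_i)_{i\in I}$ is a finite vector of distinct
variables and $f$ is a vector of expressions. We write $f(P)$ for the result of substituting $P$ for $X$.
The \emph{canonical solution} $\mu X.f$ is defined by elimination: choose $i$, substitute
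$G\equiv\mu X_i.f_i$ for $X_i$ in the other equations, solve these, and substitute the result in $G$.
This construction commutes with substitution for parameters and respects each of our provable equalities.
The next result says that the scalar Conway identities imply their vector forms; see
\cite[Chapter~6]{BE93} and \cite{Esi90}.

\begin{proposition}[Bloom and \'Esik]\label{vector}
Up to $\vdash_0$, the canonical solution does not depend on the order of elimination, and the following
hold componentwise. In V2 the vectors $X$ and $Y$ may have different lengths.
\[
\begin{array}{ll}
\mathrm{V1}&\mu X.f(X)=f(\mu X.f(X)),\\
\mathrm{V2}&\mu X.f(g(X))=f(\mu Y.g(f(Y))),\\
\mathrm{V3}&\mu X.\mu Y.f(X,Y)=\mu X.f(X,X).
\end{array}
\]
\end{proposition}

If $P=\mu X.f(X,X)$, then $P=\mu Y.\mu X.f(X,Y)$ by V3, and V1 gives
\begin{equation}\label{freeze}
P=\mu X.f(X,P).
\end{equation}
A system is \emph{guarded} if the relation $\{(i,j)\mid f_i\ug X_j\}$ has no cycle. We use two forms of
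Milner's theorem on unique solutions.

\begin{lemma}[Milner \cite{Mil84,Mil89}]\label{unique}
\begin{enumerate}
\item If $X=f(X)$ is guarded and $\vdash_0P=f(P)$, then $\vdash_0P=\mu X.f$.
\item If every occurrence of an $X_i$ in $f$ is under a prefix, possibly $\tau$, and $P\sim f(P)$, then
$P\sim\mu X.f$.
\end{enumerate}
\end{lemma}
\pf Part 2) is from \cite{Mil84}. We recall why 1) needs only the core. Assume that no $X_j$ is free in $P$, and
eliminate $X_i$. By R2, $P_i=(\mu X_i.f_i)(P)$. So the other components of $P$ solve the reduced system, which is
again guarded, and induction applies.\eop

\section{Silent Cycles and Guarded Expressions}\label{sec-cyc}

In this section we derive the laws for unguarded recursion, and use them to transform every expression into a
guarded one. Unless we say otherwise, equations in this section and the next are derived in $\Vdash_b$.
With $Z$ fresh, put
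\[
\tau^*E\equiv\mu Z.(\tau.Z+E),\qquad \st{V}H\equiv\tau.(V+H),\qquad
\cyc(V_1,\ldots,V_n)\equiv\mu Z.\st{V_1}\cdots\st{V_n}Z .
\]
We call $\tau^*E$ a \emph{loop}. By R1 it absorbs $E$, and by C1 we have $\cyc(V)=\tau.\tau^*V$. The law T1
is B with $F\equiv\nil$. We mostly use B in the form
\begin{equation}\label{B}
\tau.(V+\tau.K)=\tau.K\qquad\text{whenever $K$ absorbs $V$.}
\end{equation}
The law L gives $\cyc(V_1,V_2)=\cyc(V_1+V_2)$. To extend this to longer cycles, we first show that all states of a
silent cycle are provably equal.

\begin{lemma}\label{rotation}
Let $Q$ be the canonical solution of $Z_i=\st{V_i}Z_{i+1}$, where indices are taken modulo $n$ and no $Z_j$ is
free in any $V_i$. Then $Q_i=Q_j$ for all $i,j$.
\end{lemma}
\pf Let $X$ and $Y$ be fresh vectors indexed by pairs $(i,j)$ of residues, and let $D$ be indexed by residues.
Define
\[
\begin{array}{c}
t(X,Y,D)_{i,i}\equiv D_i,\qquad t(X,Y,D)_{i,j}\equiv\tau.(X_{i+1,j}+Y_{i,j+1})\quad(i\ne j),\\[2pt]
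s(X,D)\equiv\mu Y.t(X,Y,D),\qquad \rho(D)_{i,j}\equiv D_i,\qquad
h(X)_i\equiv\tau.\bigl(V_i+\textstyle\sum_kX_{i+1,k}\bigr).
\end{array}
\]
By S3, $h(\rho(Z))_i=\st{V_i}Z_{i+1}$. Hence $h(\rho(Q))=Q$ by V1, and $\mu X.\rho(h(X))=\rho(Q)$ by V2.

Let $S\equiv s(X,h(X))$. By V1, $S_{i,i}=h(X)_i$, and $S_{i,j}=\tau.(X_{i+1,j}+S_{i,j+1})$ for $j\ne i$.
As $X_{i+1,j}$ is a summand of the body of $h(X)_i$, equation (\ref{B}) gives $S_{i,j}=h(X)_i$ successively for
$j=i-1,i-2,\ldots$. So $S=\rho(h(X))$. Using (\ref{freeze}) in the second step and V3 in the last, we get
\[
\rho(Q)=\mu X.s(X,h(X))=\mu X.s(X,h(\rho(Q)))=\mu X.s(X,Q)=\mu X.t(X,X,Q).
\]
Up to S1, the system $X=t(X,X,Q)$ is invariant under exchanging $(i,j)$ with $(j,i)$. So the components $(i,j)$
and $(j,i)$ of its canonical solution are provably equal. We have just shown that they equal $Q_i$ and $Q_j$.\eop

\begin{theorem}\label{cycle}
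$\cyc(V_1,\ldots,V_n)=\cyc(V_1+\cdots+V_n)$ for all $n\ge1$.
\end{theorem}
\pf We use induction on $n$, and may assume $n\ge3$. Put $Q\equiv\cyc(V_1,\ldots,V_n)$ and
$U\equiv V_{n-1}+V_n$. We first prove, for arbitrary $V_1,\ldots,V_n$, that
\begin{equation}\label{two}
Q=\tau.(U+Q).
\end{equation}
Let $P_i(X)\equiv\st{V_i}\cdots\st{V_n}X$ and $P_{n+1}(X)\equiv X$. Eliminating $Z_n,\ldots,Z_2$ shows that
the $P_i(Q)$ are the components of the solution in Lemma~\ref{rotation}. So $P_i(Q)=Q$ for all $i$.
Let $U_i$ be $\nil$ for $i\le n-2$ and $V_i$ for $i=n-1,n$, and define
\[
H_{n+1}(X,Y)\equiv X,\qquad H_i(X,Y)\equiv\tau.(U_i+P_i(Y)+H_{i+1}(X,Y)).
\]
The body $V_i+P_{i+1}(X)$ of $P_i(X)$ absorbs $U_i+P_{i+1}(X)$. Hence $H_i(X,X)=P_i(X)$, by (\ref{B}) and downward
induction on $i$. Now (\ref{freeze}), (\ref{B}) and L give, in this order,
\[
Q=\mu X.H_1(X,Q)=\cyc(Q,\ldots,Q,V_{n-1}+Q,V_n+Q)=\cyc(V_{n-1}+Q,V_n+Q)=\cyc(U+Q).
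\]
Unfolding the last expression proves (\ref{two}).

Next let $Y$ be fresh and put $Q'(Y)\equiv\cyc(V_1,\ldots,V_{n-1},V_n+Y)$. Applied to this cycle, (\ref{two}) says
$Q'(Y)=\tau.(U+Y+Q'(Y))$, so $\st{U}Q'(Y)=Q'(Y)$ by (\ref{B}). By C2, S3 and C1,
\[
Q=\mu Y.Q'(Y)=\mu Y.\st{U}Q'(Y)=\st{U}T,\qquad\text{where }T\equiv\mu Y.Q'(\st{U}Y).
\]
By C2, two applications of (\ref{B}), and the induction hypothesis,
\[
T=\mu Y.\st{V_1}\cdots\st{V_{n-1}}\tau.(V_n+Y+\tau.(U+Y))=\cyc(V_1,\ldots,V_{n-2},U)=\cyc(V_1+\cdots+V_n).
\]
Thus $T=\tau.(V_1+\cdots+V_n+T)$, and $Q=\st{U}T=T$ by (\ref{B}).\eop

The next lemma collects the laws that we need. D2 is van Glabbeek's axiom R4 \cite{Gla93}, and D6 is a case
of the axiom R5 of \cite{LY21}. Versions of D3, D4, D7 and of D1 for $n=1$ are derived in \cite{LY21} from the
axioms given there.

\begin{lemma}\label{derived}
The following are derivable, where $X$ may occur free in any of the expressions.
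\[
\begin{array}{lll}
\mathrm{D1}&\mu X.(\st{V_1}\cdots\st{V_n}X+G)=\mu X.(\tau.\tau^*(V_1+\cdots+V_n+G)+G)\\
\mathrm{D2}&\mu X.(\tau.(\tau.E+F)+G)=\mu X.(\tau.(E+F)+G)&\text{if }E\ug X\\
\mathrm{D3}&\mu X.(\tau.E+G)=\mu X.(\tau.(X+E)+G)&\text{if }E\ug X\\
\mathrm{D4}&\mu X.(\tau.(X+E)+\tau.(X+F)+G)=\mu X.(\tau.(X+E+F)+G)\\
\mathrm{D5}&\mu X.\tau^*K=\mu X.K&\text{if }K\ar{\tau}K'\ug X\\
\mathrm{D6}&\mu X.(\tau.\tau^*E+G)=\mu X.(\tau.E+G)&\text{if }E\ug X\\
\mathrm{D7}&\tau.\tau^*(V+\tau.\tau^*K)=\tau.\tau^*K&\text{if $K$ absorbs $V$}
\end{array}
\]
For $n=1$, D1 is derivable in the core.
\end{lemma}
\pf Let $Y$ be fresh.

D1. By C2 and C1 the left side equals
$\mu X.\mu Y.(\st{V_1}\cdots\st{V_n}Y+G)=\mu X.(\cyc(V_1,\ldots,V_{n-1},V_n+G)+G)$. Apply
Theorem~\ref{cycle}, which is not needed if $n=1$.

D2 and D3. Let $E\equiv E_0\ar{\tau}\cdots\ar{\tau}E_m\ex X$. By Lemma~\ref{hnf},
$E=E_0+\st{E_1}\cdots\st{E_m}X$. So both sides of D2 and D3 have the form of the left side of D1. For D2 the lists
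of the $V_i$ are $(F,E_0,\ldots,E_m)$ and $(F+E_0,E_1,\ldots,E_m)$. For D3 they are $(E_0,\ldots,E_m)$ and
$(X+E_0,E_1,\ldots,E_m)$. In both cases the two sums are provably equal, since $E_m$ absorbs $X$.

D4. By D1 with $n=1$, we may replace the summand $\tau.(X+E)$ by $\tau.(X+E+\tau.(X+F))$, and by D2 we may
replace that by $\tau.(X+E+F)$. In the same way the summand $\tau.(X+F)$ then becomes $\tau.(X+E+F)$. Apply S3.

D5. By C2, Lemma~\ref{hnf}, D3 and D4,
\[
\mu X.\tau^*K=\mu X.(\tau.X+\tau.K'+K)=\mu X.(\tau.X+\tau.(X+K')+K)=\mu X.(\tau.(X+K')+K)=\mu X.K .
\]

D6. For every $H$, C2 and C1 give
\[
\mu X.(\tau.H+G)=\mu X.\mu Y.(\tau.H\{Y/X\}+G)=\mu X.\bigl(\tau.(\mu Y.H\{\tau.Y+G/X\})+G\bigr).
\]
Use this for $H\equiv\tau^*E$ and for $H\equiv E$. It remains to show $\mu Y.\tau^*K=\mu Y.K$ for
$K\equiv E\{\tau.Y+G/X\}$. This is D5, because $K\To^+Y$.

D7. Let $P\equiv\mu Y.(\tau.(Y+K)+V)$. By D1 and R1, $P=\tau.\tau^*K+V$. By D5 and R1,
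$P=\tau^*(\tau.(P+K)+V)=\tau^*P$. Hence $\tau.\tau^*P=\tau.P$, which equals $\tau.\tau^*K$ by (\ref{B}).\eop

\begin{lemma}\label{include}
$\Vdash_bE=F$ implies $\Vdash_xE=F$ for every $x$.
\end{lemma}
\pf We have to derive B and L from T1 and T2. By T2, $\tau.(E+F)$ absorbs $E$ and $F$. So
$a.(\tau.(E+F)+F)=a.\tau.(E+F)=a.(E+F)$, which is B. By T2 and D1 for $n=1$,
\[
\mu X.(\tau.(X+E)+G)=\mu X.(\tau.(X+E)+E+G)=\mu X.(\tau.X+E+G).
\]
Since $\tau.(F+X)$ absorbs $X$, three applications of this equation give L:
\[
\mu X.\tau.(E+\tau.(F+X))=\mu X.(\tau.X+E+\tau.(X+F))=\mu X.(\tau.X+E+F)=\mu X.\tau.(X+E+F).
\]
\eop

Following \cite{LDH05,LY21}, we call an expression \emph{guarded} if each of its subexpressions $\mu X.H$ is a
loop or has $X$ guarded in $H$. Guarded expressions are closed under substitution into each other, and hence
under transitions. Define
\[
|\nil|=|X|=|a.E|=0\quad(a\ne\tau),\qquad |\tau.E|=|\mu X.E|=|E|+1,\qquad |E+F|=|E|+|F|+1 .
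\]
If $X$ is guarded in $E$, then $|E\{F/X\}|=|E|$.

\begin{lemma}\label{measure}
Let $E$ be guarded and $E\ar{\tau}E'$. Then $|E'|<|E|$, unless $E$ is a loop and $E'\equiv E$.
\end{lemma}
\pf By structural induction; prefixes and sums are immediate. If $E\equiv\mu X.H$ with $X$ guarded in $H$, then
$E'\equiv H'\{E/X\}$ with $H\ar{\tau}H'$ and $X$ guarded in $H'$, so $|E'|=|H'|\le|H|<|E|$. If $E\equiv\tau^*H$,
then $E'\equiv E$, or $H\ar{\tau}E'$ and $|E'|\le|H|<|E|$.\eop

\begin{theorem}\label{guarded}
For every $E$ there is a guarded $E'$ with $\Vdash_bE=E'$.
\end{theorem}
\pf By structural induction it suffices to treat $\mu X.E$ with $E$ guarded. Expand $E$ by Lemma~\ref{hnf} and
remove the summand $X$, if present, by R3. The body becomes $\tau.E_1+\cdots+\tau.E_k+G$, where all $E_i$ and $G$ are
guarded expressions, $E_i\ug X$, and $X$ is guarded in $G$. If $k=0$ we are done. Otherwise D3 and D4 give
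$\mu X.E=\mu X.(\tau.(X+H_0)+G)$ with $H_0\equiv E_1+\cdots+E_k$.

Write $H\simeq H'$ if $\mu X.(\tau.(X+H+F)+G')=\mu X.(\tau.(X+H'+F)+G')$ for all $F$ and $G'$. This is an equivalence
that contains provable equality and is compatible with $+$. We claim that for each guarded $H$ there is a guarded
$H'\simeq H$ in which $X$ is guarded. We use induction on $|H|$, and may assume $H\ug X$.
\begin{itemize}
\item If $H\equiv X$, then $H\simeq\nil$ by S3. If $H$ is a sum, treat the two summands separately.
\item If $H\equiv\tau.H_1$, then $H\simeq H_1$ by D2.
\item If $H\equiv\tau^*H_1$, then $H\simeq H_1$. Indeed, D4 and D3 split $\tau.(X+H+F)$ into $\tau.H+\tau.(X+F)$,
D6 replaces $H$ by $H_1$, and D3 and D4 merge the two summands again.
\item If $H\equiv\mu Y.H_1$ with $Y$ guarded in $H_1$, then $H=H_1\{H/Y\}$, which is guarded and has measure $|H_1|<|H|$.
\end{itemize}
This proves the claim. Applying it to $H_0$ and using D1, we get $\mu X.E=\mu X.(\tau.\tau^*(H_0'+G)+G)$, a guarded
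expression.\eop

\section{Quotients of Equation Systems}\label{sec-quo}

The aim of this section is to prove $\Vdash_b\tau.E=\tau.F$ for guarded $E\bis{b}F$. In \cite{LY21} one shows with
the $\tau$-laws that the solution of a quotient system also solves the given system, and then applies R2. In
$\Vdash_b$ that step is not allowed. We therefore rewrite the equations first, so that the solution of the
quotient satisfies them already in the core.

Fix a finite set $S$ of guarded expressions that is closed under transitions, and fresh variables $X_s$ for $s\in S$.
A \emph{class} is a class of $\bis{b}$ restricted to $S$, and $[s]$ is the class of $s$. Write
$\ell^0K\equiv K$ and $\ell^1K\equiv\tau^*K$. Each $s\in S$ has the form $\ell^{\varepsilon(s)}s^\circ$, where
$\varepsilon(s)=1$ exactly if $s$ is a loop. By Lemma~\ref{measure}, $s^\circ\ar{\tau}t$ implies $|t|<|s|$.

Let $\In(s)=\{t\in[s]\mid s^\circ\ar{\tau}t\}$. Let $K_s$ be the sum of the terms $a.X_t$ for the remaining transitions
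$s^\circ\ar{a}t$ and of the variables that $s$ exposes. Terms of these two forms are called \emph{exits}. The \emph{type} of
an exit $a.X_t$ is $(a,[t])$, and the type of an exit $W$ is $W$. For a class $C$, let $T_C$ be the set of types
that occur in the $K_s$ with $s\in C$, and let $\varepsilon_C=\max_{s\in C}\varepsilon(s)$.

\begin{lemma}\label{bottom}
\begin{enumerate}
\item If $s\in C$ and $\In(s)=\emptyset$, then all types in $T_C$ occur in $K_s$, and $\varepsilon(s)=\varepsilon_C$.
\item The relation $\{(C,D)\mid(\tau,D)\in T_C\}$ on classes has no cycle.
\end{enumerate}
\end{lemma}
\pf 1) By stuttering, a silent path from $s$ that ends in $C$ never leaves $s$. So in clauses (a) and (b) the state
$t_1$ of an answer by $s$ is $s$ itself. An exit $a.X_t$ of a member of $C$ has $a\ne\tau$ or $t\notin C$, so it is
answered by a transition of $s^\circ$ of the same type. Exposed variables are answered likewise. If $C$ contains a loop,
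then (c) gives $s\ar{\tau}s$, and $s$ is a loop by Lemma~\ref{measure}.

2) A member $s$ of $C$ of least measure has $\In(s)=\emptyset$. If $(\tau,D)\in T_C$, then by 1) $s^\circ$ has a
$\tau$-transition into $D$. So the least measure in $D$ is smaller than that in $C$.\eop

\begin{definition}
The \emph{$C$-trees} are defined inductively.
\begin{itemize}
\item A \emph{leaf} is $\tau.\ell^{\varepsilon_C}K$, where $K$ is a sum of exits whose set of types is exactly $T_C$.
\item An \emph{inner tree} is $\tau.\ell^{\varepsilon}(K+g_1+\cdots+g_k)$, where $\varepsilon\le\varepsilon_C$, $K$ is a possibly
empty sum of exits with types in $T_C$, $k\ge1$, and the \emph{children} $g_1,\ldots,g_k$ are $C$-trees.
\end{itemize}
Trees are \emph{aligned} if they become identical when each $X_t$ is replaced by a fresh variable $Z_{[t]}$.
\end{definition}

\begin{lemma}\label{align}
For any $C$-trees $f_1,\ldots,f_m$ there are aligned $C$-trees $f'_1,\ldots,f'_m$ with $f'_i=f_i$ for all $i$.
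\end{lemma}
\pf By induction on the total number of nodes of the trees.

If all $f_i$ are leaves, repeat and reorder exits by S1--S3 until all leaves have the same sequence of types.

Suppose that exactly one is inner, say $f_1\equiv\tau.\ell^\varepsilon(K+g_1+\cdots+g_k)$, and that
$f_i\equiv\tau.\ell^{\varepsilon_C}L_i$ for $i>1$. For each $l$, align $(g_l,f_2,\ldots,f_m)$ by the induction hypothesis,
obtaining $(g_{l,1},\ldots,g_{l,m})$. Let $K^1\equiv K$. For $i>1$, obtain $K^i$ from $K$ by replacing each exit with an
exit of $L_i$ of the same type. The trees
\[
f'_i\equiv\tau.\ell^\varepsilon(K^i+g_{1,i}+\cdots+g_{k,i})
\]
are aligned, and $f'_1=f_1$. For $i>1$ we have $f'_i=\tau.\ell^\varepsilon(K^i+f_i)$, and $L_i$ absorbs $K^i$. So $f'_i=f_i$,
by (\ref{B}) if $\varepsilon=0$ and by D7 if $\varepsilon=1$.

Suppose finally that at least two trees are inner. For each inner $f_j$ and each child $g$ of $f_j$, align the tuple that
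results from $(f_1,\ldots,f_m)$ by putting $g$ in place of $f_j$. Let $f'_i$ be $\tau$ prefixed to the sum of the $i$-th components
of all these aligned tuples, taken in one fixed order. The $f'_i$ are aligned $C$-trees. For each $i$ there is an inner
tree $f_j$ with $j\ne i$, so $f_i$ is among the summands up to provable equality. Hence $f'_i=\tau.(f_i+V)$, where $V$ is the
sum of the children of $f_i$ (and $\nil$ for a leaf). The body of $f_i$ absorbs $V$, so $f'_i=f_i$ by (\ref{B}).\eop

\begin{theorem}\label{promotion}
If $E$ and $F$ are guarded and $E\bis{b}F$, then $\Vdash_b\tau.E=\tau.F$.
\end{theorem}
\pf Let $S$ consist of the expressions reachable from $E$ or $F$. By recursion on $|s|$ define
\[
e_s\equiv\ell^{\varepsilon(s)}\Bigl(K_s+\sum_{t\in\In(s)}\tau.e_t\Bigr),\qquad f_s\equiv\tau.e_s .
\]
By Lemma~\ref{hnf} and induction on $|s|$, the vector $(s)_{s\in S}$ solves $X=e(X)$ in the core. This system is guarded,
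because $e_s\ug X_t$ implies $|t|<|s|$. So $\vdash_0s=(\mu X.e)_s$ by Lemma~\ref{unique}. Each $X_t$ occurs in $e$ directly
under a prefix, so $e(X)=e(\tau.X)$ by T1, where $\tau.X$ is taken componentwise. By V2,
\[
(\mu X.f)_s=\tau.(\mu X.e(\tau.X))_s=\tau.s .
\]
By Lemma~\ref{bottom}, $f_s$ is an $[s]$-tree. Apply Lemma~\ref{align} to each class. We obtain a vector $f'$ with $f'=f$ and
expressions $g_C(Z)$ such that $f'_s\{Z_{[t]}/X_t\mid t\in S\}\equiv g_{[s]}(Z)$ for all $s$. Let $Q\equiv\mu Z.g$. By V1,
the vector $(Q_{[s]})_{s\in S}$ solves $X=f'(X)$ in the core. This system is guarded by Lemma~\ref{bottom}, because
$f'_s\ug X_t$ implies $(\tau,[t])\in T_{[s]}$. Hence $\vdash_0(\mu X.f')_s=Q_{[s]}$, and
\[
\tau.s=(\mu X.f)_s=(\mu X.f')_s=Q_{[s]} .
\]
The theorem follows, as $[E]=[F]$.\eop

\section{The Completeness Proof}\label{sec-com}

We begin with branching congruence, and then reduce the other three cases to it.

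\begin{theorem}\label{branching}
If $E\cng{b}F$, then $\Vdash_bE=F$.
\end{theorem}
\pf By Theorems~\ref{guarded} and~\ref{sound} we may assume that $E$ and $F$ are guarded. Expand both by Lemma~\ref{hnf}.
They have the same variable summands. For each summand $a.E'$ of one there is a summand $a.F'$ of the other with
$E'\bis{b}F'$. By T1 and Theorem~\ref{promotion}, $a.E'=a.\tau.E'=a.\tau.F'=a.F'$. So $E=F$ by S1--S4.\eop

By Lemma~\ref{include}, $\Vdash_x$ now proves every pair in $\cng{b}$, and in particular every pair in $\sim$.

A finite transition system $G$ with state set $S$ determines the equations $X_s=g_s$, where $g_s$ is the sum of the terms
$a.X_t$ with $s\ar{a}t$ and the variables $W$ with $s\ex W$. Let $P^G$ be their canonical solution. By V1, $P^G_s$ is strongly
bisimilar to the state $s$ of $G$. The \emph{$x$-saturation} $G_x$ has the same states as $G$, with $\xar{a}{x}$ and $\ex_x$
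in place of $\ar{a}$ and $\ex$.

\begin{lemma}\label{saturate}
$\Vdash_xP^G_s=P^{G_x}_s$ for all $s\in S$.
\end{lemma}
\pf The system of $G_x$ arises from that of $G$ by finitely many steps, each adding a summand $e$ to some $g_s$, of the following kinds:
\begin{itemize}
\item[(i)] for $x=d,w$: $\tau.X_t$ is a summand of $g_s$, and $e$ is a summand of $g_t$;
\item[(ii)] for $x=\eta,w$: $a.X_t$ is a summand of $g_s$, $\tau.X_u$ is a summand of $g_t$, and $e\equiv a.X_u$.
\end{itemize}
Consider one step, from $g$ to $g^+$. Put $c\equiv\tau.(X_t+e)$ in case (i) and $c\equiv a.(X_t+\tau.X_u)$ in case (ii).
By T2 or T3, respectively, $\Vdash_xc=c+e$. So the two systems obtained from $g$ and $g^+$ by adding $c$ to the equation for $s$
have provably equal canonical solutions.

It remains to see that adding $c$ changes neither canonical solution up to $\sim$. Let $P$ be the canonical solution of $g$ or of
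$g^+$. Then $P_t\sim P_t+e(P)$ in case (i), and $P_t\sim P_t+\tau.P_u$ in case (ii). So $c(P)$ is strongly bisimilar to a summand of
$g_s(P)$. Thus $P$ solves the enlarged system up to $\sim$, and part 2) of Lemma~\ref{unique} applies.\eop

\begin{theorem}\label{main}
For $x\in\{b,\eta,d,w\}$ and all expressions $E,F$, the following are equivalent:
\begin{enumerate}
\item $E\cng{x}F$;
\item $\vdash_xE=F$;
\item $\Vdash_xE=F$;
\item $(E,F)$ lies in the least congruence that contains $\sim$ and all instances of the laws in $\Lambda_x$.
\end{enumerate}
\end{theorem}
\pf Statement 3) implies 2), and it implies 4) because the core is sound for $\sim$. Each of 2) and 4) implies 1), by
Theorems~\ref{congruence} and~\ref{sound}.

Assume 1), and let $G$ be the transition system of the expressions reachable from $E$ or $F$. The relations $\To$ and $\To^+$
are the same in $G$ and $G_x$. We claim that the relation $\bis{x}$ of $G$ is a $b$-simulation on $G_x$. Clauses (a) and (b) are
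part 1) of Lemma~\ref{transfer}. For (c), let $s\bis{x}t$, and expand a given infinite $\tau$-run from $s$ in $G_x$ to one in $G$.
There is $r$ on the expanded run with $t\To^+t'$ and $r\bis{x}t'$. As $r\To s_k$ for some $s_k$ on the given run, we have $t'\To t''$
with $s_k\bis{x}t''$. This proves the claim.

By the claim and Lemma~\ref{root}, the states $E$ and $F$ of $G_x$ are related by $\cng{b}$. Hence
$P^{G_x}_E\cng{b}P^{G_x}_F$. Moreover $E\sim P^G_E$ and $F\sim P^G_F$. By Theorem~\ref{branching} and Lemmas~\ref{include}
and~\ref{saturate},
\[
\Vdash_xE=P^G_E=P^{G_x}_E=P^{G_x}_F=P^G_F=F .
\]
\eop

By 4), adding $\Lambda_x$ to any purely equational axiomatisation of $\sim$, such as the one provided by \cite{BET93}, yields a purely
equational axiomatisation of $\cng{x}$. The theorem also carries over to the divergence-blind congruences. In particular, the
side condition of van Glabbeek's axiom R4 can be avoided there as well.

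\begin{corollary}
Theorem~\ref{main} remains true if clause (c) is deleted from Definition~\ref{defsim} and the law $\tau.\tau^*E=\tau.E$ is added
to $\Lambda_x$.
\end{corollary}
\pf The proofs of Theorems~\ref{congruence} and~\ref{sound} remain valid without the parts about (c). The new law is sound, since the
extra transition $\tau^*E\ar{\tau}\tau^*E$ can be answered by the empty path. With the new law we have $\tau^*H=\tau.H+H$. So by
Theorem~\ref{guarded} every expression is provably equal to a guarded one without loops. Its derivatives have no loops either, and by
Lemma~\ref{measure} they have no infinite $\tau$-runs. On such expressions (c) is vacuous, so Theorem~\ref{main} applies.\eop

\section{Two Limits to Further Simplification}\label{sec-lim}

The laws in $\Lambda_d$ and $\Lambda_w$ do not mention recursion. We first show that this cannot be achieved for $b$ or $\eta$.

\begin{proposition}\label{needL}
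Extend the core by all pairs in $\sim$ and by all substitution instances of recursion-free equations that hold for $\cng{\eta}$.
The resulting system, with unrestricted use of R2, does not derive L.
\end{proposition}
\pf Let $I(E)$ be the set of the variables that $E$ exposes and of the visible actions $a$ with $E\ar{a}E'$ for some $E'$.
Let $J(E)$ be the family of all subsets of the sets $I(E')$ with $E\To E'$. Write $E\asymp F$ if $I(E)=I(F)$ and $J(E)=J(F)$.
This equivalence contains $\sim$.

The values of $I$ and $J$ at $a.E$ and $E+F$ are determined by those at $E$ and $F$. For a set $A$, let $A[B]$ result from
replacing the element $X$, if present, by the elements of $B$. By Lemma~\ref{sos}, $I(\mu X.E)=I(E)\setminus\{X\}$, and
$J(\mu X.E)$ consists of the subsets of the sets $A[I(\mu X.E)]$ with $A\in J(E)$. Also $I(E\{G/X\})=I(E)[I(G)]$, and $J(E\{G/X\})$
consists of the subsets of the sets $A[I(G)]$ with $A\in J(E)$, together with $J(G)$ if $\{X\}\in J(E)$. So $\asymp$ is a
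congruence and is closed under substitution. If $X$ is guarded in $E$, then $E\{G/X\}\asymp E$ for every $G$, and therefore
$\asymp$ is closed under R2.

Let $E\cng{\eta}F$ be recursion-free. Then $I(E)=I(F)$. If $E\To E'$, then $F\To F'$ with $F'\bis{\eta}E'$, and since all runs are finite
we may choose $F'$ without a $\tau$-step inside its class. By stuttering and clauses (a) and (b), $I(E')\subseteq I(F')$. With the
symmetric argument this gives $E\asymp F$.

Thus all derivable equations hold for $\asymp$. But for distinct visible $a,c$, the set $\{a,c\}$ belongs to
$J(\mu X.\tau.(a.\nil+c.\nil+X))$ and not to $J(\mu X.\tau.(a.\nil+\tau.(c.\nil+X)))$.\eop

The rule R2 is the only part of our systems that is not an equation. We show that finitely many equations cannot replace it. A
\emph{scheme} is an equation between terms without free variables that may contain action metavariables and applications
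$M(t_1,\ldots,t_k)$, $k\ge0$, of expression metavariables. An \emph{instance} replaces action metavariables by actions and
$M(t_1,\ldots,t_k)$ by $H_M\{t_1/Y_1,\ldots,t_k/Y_k\}$. Here $H_M$ is an expression chosen for $M$, and its free variables other
than the $Y_i$ are not captured. All our axioms are schemes; for example, C1 is $\mu X.M(N(X))=M(\mu X.N(M(X)))$. Sewell \cite{Sew97}
showed that $\sim$ has no finite axiomatisation by schemes. We use the same idea of cycles of large prime length, in a form that
depends only on traces.

\begin{theorem}\label{nofinite}
Let $\Gamma$ be a finite set of schemes all of whose instances hold for $\cng{w}$, and let $a$ be visible. For every sufficiently large
prime $p$, equational reasoning does not derive $\mu X.a^p.X=\mu X.a.X$ from $\Gamma$. Hence no $\cng{x}$ is axiomatised by
finitely many schemes.
\end{theorem}
\pf Let $n$ bound the number of nodes in each side of each scheme, and let $p>n$ be prime. For each free occurrence of $W$ in $E$, count
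the visible prefixes above it, and let $\lambda(E,W)\subseteq\mathbb{Z}_p$ be the set of these counts modulo $p$. Call $E$ \emph{good} if
$\lambda(H,Y)\subseteq\{0\}$ for each subexpression $\mu Y.H$. Write $E\asymp_pF$ if neither is good, or if both are good and
$\lambda(E,W)=\lambda(F,W)$ for all $W$. This is a congruence, and it separates $\mu X.a^p.X$ from $\mu X.a.X$. So it suffices to show that
it contains every instance of a scheme $t=t'$ in $\Gamma$.

Fix the actions of the instance. Form the \emph{generic} instance by replacing $M(t_1,\ldots,t_k)$ with
$M_0.\nil+M_1.t_1+\cdots+M_k.t_k$, where the $M_i$ are fresh visible actions. Its two sides are related by $\cng{w}$, so they have the
same set $\mathcal L$ of finite visible traces. This is the set of path labels from the root in the following graph. Take the syntax tree
of $t$. Label the edge below a visible prefix by its action and the edge to the $i$-th argument of $M$ by $M_i$; the other edges are silent.
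Add an $M_0$-edge from each $M$-node to a new sink, and a silent edge from each variable occurrence back to its binder. A simple path from
the root to a node of $t$ is a tree path. A simple cycle is a tree path from a binder to one of its occurrences, followed by the edge back.

Now consider the given instance. Give the weight $\{1\}$ to each visible action of $t$ or $t'$, the weight $\lambda(H_M,Y_i)$ to $M_i$ for
$i\ge1$, and the weight $\emptyset$ to $M_0$. The weight $\omega(u)$ of a word is the sumset in $\mathbb{Z}_p$ of the weights of its letters.
Call a word \emph{live} if its weight is nonempty, and a node live if its tree path from the root is. The live nodes are those
that leave a copy in the instance, and also those reached by a path with live label. The instance of $t$ fails to be good exactly if
\begin{itemize}
\item[(i)] $H_M$ is not good for some live $M$-node, or
\item[(ii)] the tree path from some binder to a live occurrence of its variable has a weight other than $\{0\}$.
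\end{itemize}
Condition (i) says that $uM_0\in\mathcal L$ for some live $u$ and some $M$ with $H_M$ not good. We claim that (ii) holds if and only if there are
live $u,v$ with $uv^n\in\mathcal L$ and $\omega(v)\ne\{0\}$. If (ii) holds, go to the binder and around the cycle. If (ii) fails, then every
closed walk with live label at a live node has weight $\{0\}$, since it decomposes into simple cycles. If also $uv^n\in\mathcal L$ with $u,v$
live, then some $v^k$ with $1\le k\le n$ labels such a walk. So $kz=0$ for all $z\in\omega(v)$, and $\omega(v)=\{0\}$ because $p>n$. This proves the claim.

If the instance of $t$ is good, then removing cycles from a live path does not change its weight. So the value of $\lambda$ at the instance and a variable
$W$ is the union of the sets $\omega(u)+\lambda(H_M,W)$ over all live $u$ and all $M$ with $uM_0\in\mathcal L$; here the $Y_i$ are chosen different from $W$.
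Thus the $\asymp_p$-class of the instance of $t$ is determined by $\mathcal L$ and the $H_M$. The same description applies to $t'$, so the two
instances are related.

The last assertion follows from $\mu X.a^p.X\sim\mu X.a.X$ and ${\cng{x}}\subseteq{\cng{w}}$.\eop

\section{Conclusion and Future Work}\label{sec-con}

We have axiomatised divergence-preserving branching, $\eta$, delay and weak congruence on all finite-state expressions, open or closed,
guarded or not. Each is generated from strong bisimilarity by two or three equations without side conditions, although none has a finite
purely equational axiomatisation. For delay and weak congruence the laws for finite processes suffice. For branching and $\eta$ congruence
they do not, and the missing law concerns silent cycles of length two only.

We have not determined whether every axiom of the core is independent of the others. It would also be interesting to know whether the
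alignment of Section~\ref{sec-quo} gives similar results for stability-respecting or probabilistic bisimilarities.

\begin{thebibliography}{99}
\bibitem{BE93} S.~L. Bloom and Z.~\'Esik, \emph{Iteration Theories: The Equational Logic of Iterative Processes}. Springer, 1993.
\bibitem{BET93} S.~L. Bloom, Z.~\'Esik and D.~Taubner, ``Iteration theories of synchronization trees,'' \emph{Information and Computation}, vol.~102, 1993.
\bibitem{Esi90} Z.~\'Esik, ``A note on the axiomatization of iteration theories,'' \emph{Acta Cybernetica}, vol.~9, no.~4, 1990.
\bibitem{Esi99} Z.~\'Esik, ``Group axioms for iteration,'' \emph{Information and Computation}, vol.~148, 1999.
\bibitem{Gla93} R.~J. van Glabbeek, ``A complete axiomatization for branching bisimulation congruence of finite-state behaviours,'' in \emph{MFCS 1993}, LNCS 711.
\bibitem{GLS20} R.~J. van Glabbeek, B.~Luttik and L.~Spaninks, ``Rooted divergence-preserving branching bisimilarity is a congruence,'' \emph{Logical Methods in Computer Science}, vol.~16, no.~3, 2020.
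\bibitem{GW96} R.~J. van Glabbeek and W.~P. Weijland, ``Branching time and abstraction in bisimulation semantics,'' \emph{Journal of the ACM}, vol.~43, no.~3, 1996.
\bibitem{GF20} C.~Grabmayer and W.~Fokkink, ``A complete proof system for 1-free regular expressions modulo bisimilarity,'' in \emph{LICS 2020}.
\bibitem{JL24} D.~N. Jansen and X.~Liu, ``Rooted divergence-preserving branching bisimilarity is a congruence: a simpler proof,'' in \emph{Logics and Type Systems in Theory and Practice}. Springer, 2024.
\bibitem{LY20} X.~Liu and T.~Yu, ``Canonical solutions to recursive equations and completeness of equational axiomatisations,'' in \emph{CONCUR 2020}.
\bibitem{LY21} X.~Liu and T.~Yu, ``A complete axiomatisation for divergence preserving branching congruence of finite-state behaviours,'' in \emph{LICS 2021}.
\bibitem{LYZ17} X.~Liu, T.~Yu and W.~Zhang, ``Analyzing divergence in bisimulation semantics,'' in \emph{POPL 2017}.
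\bibitem{LDH05} M.~Lohrey, P.~R. D'Argenio and H.~Hermanns, ``Axiomatising divergence,'' \emph{Information and Computation}, vol.~203, 2005.
\bibitem{Mil84} R.~Milner, ``A complete inference system for a class of regular behaviours,'' \emph{Journal of Computer and System Sciences}, vol.~28, 1984.
\bibitem{Mil89} R.~Milner, ``A complete axiomatisation for observational congruence of finite-state behaviours,'' \emph{Information and Computation}, vol.~81, 1989.
\bibitem{Sew97} P.~Sewell, ``Nonaxiomatisability of equivalences over finite state processes,'' \emph{Annals of Pure and Applied Logic}, vol.~90, 1997.
\bibitem{Wal90} D.~J. Walker, ``Bisimulation and divergence,'' \emph{Information and Computation}, vol.~85, 1990.
\end{thebibliography}

\end{document}
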